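# Cumulative Memory and Time-Space Lower Bounds for Quantum Element Distinctness

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum computer can decide whether $n$ values are distinct using $O(n^{2/3})$ queries, but with polylogarithmic memory the best known algorithms need nearly $n$ queries. For unrestricted algorithms with that much memory, the best lower bound has been $\tilde\Omega(n^{4/5})$, due to Ding, Dong, Liu, Wu, Yang and Zhandry.

We raise it to $\tilde\Omega(n^{5/6})$. Any bounded-error quantum algorithm for element distinctness with $T$ queries and $S$ qubits has $T^6S^4=\Omega(n^5/\log^3 n)$, even if $S$ is only the *average* number of qubits per query. We also determine the complexity up to polylogarithmic factors when memory must be polylogarithmic only once every $m$ queries: it is $\tilde\Theta(n/\sqrt m)$ for $n^{1/3}\le m\le n^{2/3}$.

The proof applies Beame and Kornerup's method of cutting a computation at its low-memory layers at two nested scales. At each coarse cut we replace the entire history by a short postselected computation.

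## 1 Introduction

In the element distinctness problem we must decide whether the entries of $x\in[N]^n$ are all different. Its quantum query complexity is $\Theta(n^{2/3})$ [AS04, Amb05, Amb07], but the optimal algorithm stores about $n^{2/3}$ values. With $S\le n^{2/3}$ qubits it takes $\tilde O(n/\sqrt S)$ queries. A matching tradeoff was suggested by Buhrman et al. [BDH+00], and determining the true tradeoff is part of Problem 3 on Aaronson's list [Aar21].

Beame and Kornerup [BK23] showed how to prove lower bounds on *cumulative memory*, the sum over time of the space in use, by placing block boundaries where an algorithm's memory is smallest. Their quantum bounds are for functions with many outputs. We use their idea on the quantum tradeoff for element distinctness, whose output is one bit.

### Our Results

Our bounds hold in the standard query model with arbitrary operations, including measurements, between queries.

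**Theorem 1.1.** *Let $N\ge n^2$. A quantum algorithm that decides element distinctness on $[N]^n$ with error at most $1/3$, $T$ queries and cumulative memory $CM$ satisfies*
$$T^2\cdot CM^4=\Omega(n^5/\log^3 n).$$
*In particular, $CM=\tilde\Omega(n^{5/6})$, and an algorithm with $S$ qubits has $T=\tilde\Omega(n^{5/6}/S^{2/3})$.*

| Source | Tradeoff | $T$ for polylogarithmic $S$ |
|---|---|---|
| [AS04] | $T=\Omega(n^{2/3})$ | $\Omega(n^{2/3})$ |
| [DDL+26] | $T=\Omega(n^{4/5}/S^{2/5})$ | $\tilde\Omega(n^{4/5})$ |
| Theorem 1.1 | $T=\tilde\Omega(n^{5/6}/S^{2/3})$ | $\tilde\Omega(n^{5/6})$ |
| Algorithm [Amb07] | $T=\tilde O(n^{2/3}+n/\sqrt S)$ | $\tilde O(n)$ |

*Table 1: Bounds for unrestricted quantum algorithms. In Theorem 1.1, $S$ may be the average memory.*

Our bound is polynomially stronger than that of [DDL+26] whenever $S\le n^{1/8-\epsilon}$. It does not reach the conjectured tradeoff $T^2S=\tilde\Omega(n^2)$, and it does not improve their bound for finding a collision in a random function $[N]\to[N]$.

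The method is tight in the block model of [DDL+26, Remark 1.2], for sufficiently long blocks.

**Theorem 1.2.** *Let $N\ge n^2$ and $n^{1/3}\le m\le n^{2/3}$. Suppose that workspace is unlimited within consecutive blocks of $m$ queries, but only polylogarithmically many qubits pass between blocks. Then element distinctness has quantum query complexity $\tilde\Theta(n/\sqrt m)$.*

The bound of [DDL+26] matches this only for $m\ge n^{2/5}$.

### Previous work

**Time-space tradeoffs.** Cutting a computation into blocks goes back to Borodin and Cook [BC82]. Quantum versions for multi-output functions appear in [KŠdW07, HM23, BK23]. Yao [Yao94] used blocks at many scales to prove a near-optimal classical tradeoff for element distinctness by comparisons.

**Quantum problems with short outputs.** Hao, Huang and Liu [HHL26] and Gao, Ji and Xie [GJX26] proved tradeoffs for specially designed problems. Magniez and Zur [MZ26] proved the optimal tradeoff for collision finding and the search version of element distinctness, for label-symmetric algorithms. The closest work to ours is [DDL+26], which gives the first tradeoff for these problems against all quantum algorithms. It measures progress by second-order differences, following Ambainis, Kokainis and Vihrovs [AKV26].

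**Quantum advice.** Analyzing advice through repeated applications of a test, or through trace moments, is due to work including [Liu23, HJL26] and is also used in [DDL+26].

### Our methods

Suppose that memory is polylogarithmic, and ignore logarithms. Element distinctness requires total progress $n$. In [DDL+26], a block of $m$ queries that follows $L$ earlier queries makes progress at most $\sqrt{m^3+mL}$. With $L=T$, this gives the exponent $4/5$.

We reduce $L$. We group blocks into *windows* of length $\ell$ and bound each window by the norm of a positive semidefinite operator. A power of that operator prepares a nearly optimal starting state using only about $\ell$ queries and postselection. We then cut the window into its blocks and analyze them on this new state. The change of state costs $\sqrt{n\ell}$ per window, so
$$n^2\lesssim T^2\,(n/\ell+\ell/m+m).$$
We take $\ell=n^{2/3}$ and $m=n^{1/3}$. Choosing both kinds of boundary as in [BK23] makes the bound depend only on average memory.

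The difficulty is that the postselection may succeed with probability exponentially small in the memory size, so we need a block bound that survives such conditioning. Our proof follows [DDL+26] in deleting a position, hiding a random set of positions, and tracking a matrix potential. We reprove the ingredients that we use. The new steps are the replacement of the history by a short computation (Section 4) and a bound on high moments of the potential (Claim 3.3).

**Road map.** Section 2 gives definitions and basic estimates. Section 3 bounds the progress of one block. Section 4 proves our general theorem and Section 5 applies it. Appendix A proves a technical lemma.

## 2 Preliminaries

**Quantum algorithms.** An algorithm $\mathcal C$ has $T$ layers. Each makes one query $|i,a\rangle\mapsto|i,a+x_i \bmod N\rangle$ and otherwise applies input-independent channels. Layer $t$ passes on $S_t\ge1$ qubits, counting classical bits, and $CM=\sum_{t=1}^T S_t$. The first layer prepares its own state, so we set $S_0=1$.

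We purify all channels, keeping discarded registers in an environment that is never touched again. The computation between times $s$ and $t$ is then an isometry acting on $S_s$ qubits. We omit tensor products with the identity and write $\psi(x)$ for the final state.

**Circuits with postselection.** More generally, a *query* is an operator $O(x)=\sum_i O_i(x_i)P_i$. Here the $P_i$ are fixed orthogonal projectors summing to the identity, and $O_i(a)$ is a unitary on the range of $P_i$. An *$m$-query circuit* is a product of $m$ queries interleaved with fixed contractions. It is *isometric* if these contractions are isometries. An *$m$-query state* is such a circuit applied to a fixed unit vector.

The adjoint of a circuit is a circuit. We write $V^{\neg j}$ for $V$ with $I-P_j$ inserted at every query; it does not depend on $x_j$.

**Functions of the input.** Let $x\in[N]^n$ and $y\in[N]$ be independent and uniform. We write $|v|$ for the Euclidean norm and $\|f\|^2=\mathbb E|f|^2$. For a family indexed by pairs, $\|h_{ij}\|_*^2=\sum_{i\ne j}\|h_{ij}\|^2$.

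Let $f^i$ be $f$ with $x_i$ replaced by $y$. Let $f^{ij}$ have both $x_i$ and $x_j$ replaced by the same $y$. Set $\Delta_if=f^i-f$. Let $E_i$ average over $x_i$, and let $Q_i=I-E_i$.

A function has *degree* at most $d$ if it is a sum of functions that each depend on at most $d$ coordinates. An $m$-query circuit has degree at most $m$. For $f$ of degree at most $d$, the orthogonal (Efron–Stein) decomposition gives
$$\sum_i\|\Delta_if\|^2=2\sum_i\|Q_if\|^2\le2d\|f\|^2.\tag{1}$$

**Lemma 2.1.**

(a) *If $W(x)$ is a contraction of degree at most $m$ and $f$ has degree at most $d$, then $\sum_i\|(\Delta_iW)f\|^2\le8(d+m)\|f\|^2$.*

(b) *For an $m$-query circuit $V$ and all $x,y,v$,*
$$\sum_i|(\Delta_iV)v|^2\le4m^2|v|^2\qquad\text{and}\qquad\sum_j|(V-V^{\neg j})v|^2\le m^2|v|^2.$$

*Proof.* For (a), apply (1) to $(\Delta_iW)f=\Delta_i(Wf)-W^i\Delta_if$.

Part (b) is the hybrid argument [BBBV97]. Let $v_t$ be the unmodified state before query $t$. Telescoping gives $|(\Delta_iV)v|\le2\sum_t|P_iv_t|$ and $|(V-V^{\neg j})v|\le\sum_t|P_jv_t|$. Now apply Cauchy–Schwarz. ∎

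**Lemma 2.2.** *Let $q\ge1$ be an integer, and let $A(x)\succeq0$ have dimension at most $2^q$ and degree at most $d$. Suppose that $\mathbb E\langle f,Af\rangle\le\alpha\|f\|^2$ for every $f$ of degree at most $qd$. If $|g(x)|\le1$ for all $x$ and $\|g\|^2\ge e^{-q}$, then $\mathbb E\langle g,Ag\rangle\le e\alpha\|g\|^2$. Here $g$ may have additional registers.*

*Proof.* Let $\mu_k=\mathbb E\operatorname{tr}A^k/\dim A$ and $r=2q+1$. Applying the hypothesis to the columns of $A^q$ gives $\mu_r\le\alpha\mu_{r-1}\le\alpha\mu_r^{1-1/r}$. Hence $\mathbb E\|A\|_{\rm op}^r\le2^q\alpha^r$. By Hölder's inequality,
$$\mathbb E\big[|g|^2\|A\|_{\rm op}\big]\le\|g\|^{2-2/r}\,2^{q/r}\alpha\le e\alpha\|g\|^2.\qquad∎$$

The next lemma is a form of [DDL+26, Lemma 5.7]. We prove it in Appendix A.

**Lemma 2.3.** *There is a constant $c$ with the following property. Let $q\ge1$ be an integer and $W$ an $m$-query circuit with input dimension at most $2^q$. Except with probability $e^{-2q}$ over $x$, every unit vector $v$ satisfies*
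$$\mathbb E_y\Big(\sum_i|(\Delta_iW)v|^2\Big)^2\le(cqm)^2.$$

## 3 The progress of one block on a postselected state

The vector $g^i+g^j-g$ is the first-order prediction for the state $g$ on an input with a planted collision. The *defect* of $V$ measures how far $V$ is from preserving this prediction:
$$\Gamma_{ij}(V,g)=V^{ij}(g^i+g^j-g)-(V^ig^i+V^jg^j-Vg).$$
Since $\Gamma_{ij}(V_2V_1,g)=V_2^{ij}\Gamma_{ij}(V_1,g)+\Gamma_{ij}(V_2,V_1g)$, we have
$$\|\Gamma(V_2V_1,g)\|_*\le\|\Gamma(V_1,g)\|_*+\|\Gamma(V_2,V_1g)\|_*.\tag{2}$$

**Lemma 3.1.** *Let $q\ge\ln n$ be an integer. Let $V$ be an $m$-query circuit with input dimension at most $2^q$. Let $g$ be an $L$-query state, possibly with additional registers, such that $\|g\|^2\ge e^{-q}$. Then*
$$\|\Gamma(V,g)\|_*^2=O(qm^3\log n+qmL)\,\|g\|^2.$$

The proof occupies the rest of this section. Put $Z_{ij}=\Delta_i\Delta_jV$ and $Y_{ij}=\Delta_i(V-V^{\neg j})$. Since $V^{\neg j}$ ignores $x_j$, we have $Y_{ij}^j=Y_{ij}+Z_{ij}$. Expanding the definitions gives
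$$\Gamma_{ij}(V,g)=Z_{ij}g+(V^{ij}-V^j)\Delta_jg+(V^{ij}-V^i)\Delta_ig,\tag{3}$$
$$(V^{ij}-V^j)\Delta_jg=Y_{ij}^jg^j-(Y_{ij}+Z_{ij})g+(\Delta_iV^{\neg j})\Delta_jg.\tag{4}$$
The last two terms of (3) have the same norm $\|\cdot\|_*$ by symmetry.

### Terms in which the block queries both positions

**Claim 3.2.** *Each of $\|Z_{ij}g\|_*^2$, $\|Y_{ij}g\|_*^2$ and $\|Y_{ij}^jg^j\|_*^2$ is $O(qm^3)\|g\|^2$.*

*Proof.* We first bound each quantity by $O(m^2(d+m))\|f\|^2$ when $g$ is replaced by a function $f$ of degree at most $d$.

If $W$ is the part of $V$ preceding a query $O$, then for $i\neq j$,
$$\Delta_i\Delta_j(OW)=O^{ij}\Delta_i\Delta_jW+(\Delta_iO)\Delta_jW+(\Delta_jO)\Delta_iW.$$
We have $\sum_i|(\Delta_iO)v|^2\le4|v|^2$. Summing over the $m$ queries and using Lemma 2.1(a) gives $\|Z_{ij}f\|_*\le4m\sqrt{8(d+m)}\,\|f\|$.

By Lemma 2.1(b), the map $v\mapsto\frac1m\big((V-V^{\neg j})v\big)_j$ is a contraction of degree at most $m$. Lemma 2.1(a) therefore gives $\|Y_{ij}f\|_*^2\le8m^2(d+m)\|f\|^2$.

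Finally, $Y_{ij}^jf^j=(Y_{ij}+Z_{ij})f+Y_{ij}^j\Delta_jf$. Lemma 2.1(b) gives $\sum_{i\ne j}|Y_{ij}^jv|^2\le16m^2|v|^2$. By (1), the last term has squared norm at most $32m^2d\|f\|^2$.

Each of the three quantities equals $\mathbb E\langle f,Af\rangle$ for some $A(x)\succeq0$ of degree at most $2m$. For the third, take the modified input as the uniform variable, so that $y$ is its $j$-th coordinate. Lemma 2.2 finishes the proof. ∎

### Hiding a random set of positions

It remains to bound $X=\|(\Delta_iV^{\neg j})\Delta_jg\|_*^2$.

Let $\rho=1-1/(2m)$ and $\delta=1/(4m)$. The Poisson kernel $K(\theta)=\sum_{k\in\mathbb Z}\rho^{|k|}e^{\mathrm ik\theta}$ is at least $(1-\rho)/(1+\rho)\ge\delta$. Choose $\xi_1,\dots,\xi_n$ independently, each with mass $\delta$ at $0$ and density $(K(\theta)-\delta)/2\pi$ at $e^{\mathrm i\theta}$. Then $\mathbb E\,\xi_j^k=\rho^k$ for every integer $k\ge0$.

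Let $W_\xi$ be $V$ with the contraction $\sum_j\xi_jP_j$ inserted at each query. It ignores the coordinates in $U=\{j:\xi_j=0\}$. Expanding over sequences of queried positions shows that
$$\mathbb E[W_\xi\mid\xi_j=0]=\rho^mV^{\neg j},\qquad\rho^m\ge1/2.$$
Define
$$R_y^\xi=\frac1{4m^2}\sum_i(\Delta_iW_\xi)^*(\Delta_iW_\xi).$$
Then $0\preceq R_y^\xi\preceq I$, and $R_y^\xi$ ignores $x_U$. By Jensen's inequality,
$$X\le64m^3\;\mathbb E_{\xi,x,y}\sum_{j\in U}\langle\Delta_jg,R_y^\xi\Delta_jg\rangle.$$

Let $\beta=cq/m$. For each $\xi$ and $x$, set $\tilde R^\xi=R^\xi$ if $\mathbb E_y\langle v,R_y^\xi v\rangle^2\le\beta^2$ for all unit vectors $v$, and set $\tilde R^\xi=0$ otherwise. This family still ignores $x_U$. By Lemma 2.3, replacing $R$ by $\tilde R$ changes the expectation above by at most $4ne^{-2q}\le4\|g\|^2$.

Now use $\Delta_jg=(Q_jg)^j-Q_jg$, the bound $\mathbb E_y\tilde R_y^\xi\preceq\beta I$, and (1). We obtain
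$$X\le64m^3\Big((4+2\beta\delta L)\|g\|^2+2J\Big),\qquad J=\mathbb E_{\xi,x}\sum_{j\in U}\langle Q_jg,\tilde R^\xi_{x_j}Q_jg\rangle.\tag{5}$$

### Moments of the potential

**Claim 3.3.** $J=O(q\log n+\beta\delta L)\|g\|^2$.

The factor $\delta$ reflects the chance that a query lands in $U$. High moments of a potential that depends on $U$ could bias that chance. We control the bias by letting each lower moment hide one more position of its choice.

*Proof.* For $D\subseteq U$, let $f_D=\prod_{j\in D}Q_j\prod_{j\in U\setminus D}E_j\,f$. In the language of [Zha19], $D$ is the set of recorded hidden positions. For a nonnegative function $\Phi(\xi,D,x)$ that ignores $x_{U\setminus D}$, write
$$\langle\Phi\rangle_f=\mathbb E_{\xi,x}\sum_{D\subseteq U}\Phi(\xi,D,x)\,|f_D(x)|^2.$$
This is integration against a measure of total mass $\|f\|^2$.

For a list $z\in[n]^r$, let $\xi[z]$ be $\xi$ with the listed entries set to zero. Define
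$$\phi_r(\xi,D,x)=\ln\sum_{z\in[n]^r}\operatorname{tr}\exp\Big(\sum_{j\in D}\tilde R^{\xi[z]}_{x_j}\Big).$$
The operator $\tilde R^\xi_{x_j}$ commutes with $E_{j'}$ for every $j'\in U\setminus\{j\}$. Hence
$$J=\mathbb E\sum_{D\subseteq U}\Big\langle g_D,\sum_{j\in D}\tilde R^\xi_{x_j}g_D\Big\rangle\le\langle\phi_0\rangle_g.\tag{6}$$

The nonnegative functions $\phi_r$ have three properties.

1. $\phi_r(\xi,\emptyset,x)\le r\ln n+q$.
2. If $j\in U\setminus D$, then adding $j$ to $D$ increases $\phi_r$ by an amount in $[0,1]$. The root mean square of this increase over $x_j$ is at most $2\beta$.
3. If $j\notin U$, then $\phi_r(\xi[j],D,x)\le\phi_{r+1}(\xi,D,x)$.

Property 1 is immediate. Property 3 follows by keeping only the lists that begin with $j$. For Property 2, the range $[0,1]$ follows from monotonicity of the trace exponential. For Hermitian $H$ and $0\preceq R\preceq I$, the Golden–Thompson inequality gives
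$$\operatorname{tr}e^{H+R}\le\operatorname{tr}(e^He^R)\le\operatorname{tr}\big(e^H(I+2R)\big).$$
So the increase is at most twice a convex combination of quantities $\langle v,\tilde R^{\xi[z]}_{x_j}v\rangle$. The weights and the unit vectors $v$ do not depend on $x_j$, which proves Property 2.

For $0\le k\le q$, let $\Phi_k=(\phi_{q-k}+q-k)^k$, and let $\gamma=16\beta\delta$. A fixed contraction cannot increase $\langle\Phi_k\rangle_f$. We show that for any query $O$ and $k\ge1$,
$$\langle\Phi_k\rangle_{Of}\le\langle\Phi_k\rangle_f+k\gamma\langle\Phi_{k-1}\rangle_f.\tag{7}$$
Both sides are additive over the projectors $P_j$ of $O$, so assume that $f=P_jf$. Choices of $\xi$ with $j\notin U$ contribute no change, because then $(Of)_D=Of_D$.

Suppose that $j\in U$. Fix $D\subseteq U\setminus\{j\}$ and every coordinate except $x_j$. Put $h=f_D+f_{D\cup\{j\}}$ and $w=\Phi_k(D\cup\{j\})-\Phi_k(D)$. With norms and inner products averaged over $x_j$, the sets $D$ and $D\cup\{j\}$ together contribute
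$$\Phi_k(D)\|h\|^2+\langle h,Q_jwQ_jh\rangle.$$
The query replaces $h$ by $Oh$ and commutes with multiplication by $w$. The operator $w-Q_jwQ_j=E_jw+wE_j-E_jwE_j$ has norm at most $3\|w\|$. By Property 2, the contribution therefore increases by at most
$$6\|w\|\,\|h\|^2\le12k\beta\,\big(\phi_{q-k}(\xi,D,x)+q-k+1\big)^{k-1}\|h\|^2.$$

Let $\xi'$ be $\xi$ with $\xi_j$ resampled conditioned on being nonzero. By Property 3, the power in the last expression is at most $\Phi_{k-1}(\xi',D,x)$ for every $x_j$. Moreover, $h$ is exactly the component $f_D$ defined with respect to $\xi'$. Summing over $D$ and averaging bounds the total increase by $12k\beta\frac{\delta}{1-\delta}\langle\Phi_{k-1}\rangle_f$. Since $\delta\le1/4$, this proves (7).

Let $a=q\ln n+2q$. The initial state has only the component $D=\emptyset$, so it satisfies $\langle\Phi_k\rangle\le a^k$. Also $\langle\Phi_0\rangle\le1$ at all times. By (7) and induction, $\langle\Phi_k\rangle\le(a+\gamma t)^k$ after $t$ queries. In particular, $\langle\phi_0^q\rangle_g\le(a+\gamma L)^q$. By (6) and Hölder's inequality,
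$$J\le\|g\|^{2-2/q}(a+\gamma L)\le e(a+\gamma L)\|g\|^2.\qquad∎$$

*Proof of Lemma 3.1.* We have $\beta\delta=O(q/m^2)$. So (5) and Claim 3.3 give $X=O(qm^3\log n+qmL)\|g\|^2$. Combine this with (3), (4) and Claim 3.2. ∎

## 4 A general method using two scales of blocks

Let $x^{i\leftarrow j}$ be $x$ with $x_i$ overwritten by $x_j$. Define the *duplication sensitivity* of an algorithm by
$$\operatorname{Dup}(\mathcal C)=\sum_{i\ne j}\mathbb E_x\,|\psi(x^{i\leftarrow j})-\psi(x)|^2.$$
For a circuit $V$, define
$$A_V(x)=\sum_{i\ne j}\big(V(x^{i\leftarrow j})-V(x)\big)^*\big(V(x^{i\leftarrow j})-V(x)\big),\qquad\lambda(V)=\mathbb E\|A_V\|_{\rm op}.$$
Suppose that $\mathcal C$ is a product of windows $V_I$. Switching the input one window at a time gives
$$\sqrt{\operatorname{Dup}(\mathcal C)}\le\sum_I\sqrt{\lambda(V_I)}.\tag{8}$$

### Replacing the history of a window

**Lemma 4.1.** *Let $V$ be an $\ell$-query circuit on $s\ge1$ input qubits with $\lambda(V)\ge1$. There is a $2s\ell$-query state $g$ such that*
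$$\|g\|^2\ge(32n^4)^{-s}\qquad\text{and}\qquad\mathbb E\langle g,A_Vg\rangle\ge\lambda(V)\|g\|^2/\sqrt2.$$

*Proof.* Consider the following circuit $W$.

1. Map $v$ to $\frac1{\sqrt2\,n}\sum_{i\ne j,\;b\in\{0,1\}}|i,j,b\rangle\otimes v$.
2. Run $V$. When $b=1$, answer queries to position $i$ using $x_j$.
3. Apply $(\langle1|-\langle0|)/\sqrt2$ to $b$.

Steps 1 and 3 are fixed contractions, and each controlled query in Step 2 is a query in the sense of Section 2. Thus $W^*W=A_V/(4n^2)$ is a $2\ell$-query circuit.

Let $g$ result from applying $(W^*W)^s$ to half of a maximally entangled state. Put $\mu_k=2^{-s}\,\mathbb E\operatorname{tr}A_V^k$. Then $\mu_{2s}\ge2^{-s}\lambda(V)^{2s}$ and $\|g\|^2=\mu_{2s}/(4n^2)^{2s}$, which gives the first inequality. For the second,
$$\frac{\mathbb E\langle g,A_Vg\rangle}{\|g\|^2}=\frac{\mu_{2s+1}}{\mu_{2s}}\ge\mu_{2s}^{1/(2s)}\ge\frac{\lambda(V)}{\sqrt2}.\qquad∎$$

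**Lemma 4.2.** *Let $V=V_r\cdots V_1$ have $s\geq 1$ input qubits and at most $\ell$ queries. Suppose that each $V_k$ is isometric, with $s_k$ input qubits and at most $m$ queries. Put $q_k=s_k+\lceil s\ln(32n^4)\rceil$. Then*
$$\sqrt{\lambda(V)}=O\Big(\sqrt{ns\ell}+\sum_{k=1}^r\sqrt{q_km^3\log n+q_kms\ell}\Big).$$

*Proof.* We may assume that $\lambda(V)\ge1$. Take $g$ from Lemma 4.1. Replacing $x_j$ by $y$ preserves the uniform distribution, so $\mathbb E\langle g,A_Vg\rangle=\|(V^{ij}-V^j)g^j\|_*^2$. The definition of the defect gives
$$(V^{ij}-V^j)g^j=\Gamma_{ij}(V,g)-(V^{ij}-V^i)\Delta_ig+(\Delta_iV)g.$$
By (1) and Lemma 2.1(a), the last two terms have norm $O(\sqrt{ns\ell})\|g\|$. The factor $n$ comes from the sum over $j$.

By (2), the first term has norm at most $\sum_k\|\Gamma(V_k,g_k)\|_*$, where $g_k=V_{k-1}\cdots V_1g$. Each $g_k$ is a state with at most $3s\ell$ queries, and $\|g_k\|^2=\|g\|^2\ge e^{-q_k}$. Apply Lemma 3.1 to each summand and divide by $\|g\|$. ∎

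### Choosing the boundaries

For $1\le m\le T$, consider the time segments $[am,(a+1)m)$ with $0\le a<\lfloor T/m\rfloor$. Let $S^{(m)}$ be the average, over these segments, of the minimum of $S_t$ in the segment. Every time in a segment uses at least that minimum, so
$$S^{(m)}\le2\,CM/T.\tag{9}$$

**Theorem 4.3.** *Let $m,B\ge1$ be integers with $Bm\le T$, and let $S\ge S^{(m)}$. For every $N$,*
$$\operatorname{Dup}(\mathcal C)=O\Big(T^2\Big[\frac{nS}{Bm}+mS\log^2n+BS^2\log n\Big]\Big).$$

*Proof.* Following [BK23], cut at a time of minimum memory in each segment, choosing time $0$ in the first. These cuts divide $\mathcal C$ into at most $T/m$ blocks, each of length at most $2m$.

Now apply the same rule to the cuts. Form consecutive groups of $B$ cuts, ignoring an incomplete last group. Start a window at a cut of minimum memory in each group, again choosing time $0$ in the first. There are at most $T/(Bm)$ windows. Each contains at most $2B$ blocks, and hence at most $4Bm$ queries.

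Write $s_k$ for the memory at the start of block $k$, and $\sigma_I$ for the memory at the start of window $I$. Let $I(k)$ be the window containing block $k$. Our choices give
$$\sum_ks_k\le\frac{ST}m,\qquad\sum_I\sigma_I\le\frac{ST}{Bm},\qquad\sum_k\sigma_{I(k)}\le\frac{2ST}m.$$
The parameters in Lemma 4.2 therefore satisfy $\sum_kq_k=O(ST\log n/m)$.

Insert Lemma 4.2 into (8). By Cauchy–Schwarz, the three resulting sums satisfy
$$\sum_I\sqrt{n\sigma_IBm}\le T\sqrt{\frac{nS}{Bm}},$$
$$\sum_k\sqrt{q_km^3\log n}=O\big(T\sqrt{mS}\,\log n\big),$$
$$\sum_k\sqrt{q_k\sigma_{I(k)}Bm^2}=O\big(TS\sqrt{B\log n}\big).$$
Adding these and squaring proves the theorem. ∎

## 5 Applications of the general theorem

**Element distinctness.** If $N\ge n^2$, a uniform $x$ has distinct entries with probability at least $1/2$, whereas $x^{i\leftarrow j}$ never does. For such an $x$, a correct algorithm's acceptance probabilities on the two inputs differ by at least $1/3$. Its final states are then at distance at least $1/3$. Hence
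$$\operatorname{Dup}(\mathcal C)\ge n(n-1)/18.\tag{10}$$
We also use the query lower bound $T=\Omega(n^{2/3})$ [AS04, Amb05].

*Proof of Theorem 1.1.* Let $S=2\,CM/T$. If $S>\sqrt n$, the query lower bound already gives $T^6S^4=\Omega(n^6)$. Otherwise choose
$$m=\lceil(nS)^{1/3}/\log n\rceil,\qquad B=\lceil n^{1/3}S^{-2/3}\rceil.$$
Then $Bm=O(n^{2/3}/\log n)$, which is at most $T$ for large $n$. By (9) and Theorem 4.3,
$$\operatorname{Dup}(\mathcal C)=O\big(T^2n^{1/3}S^{4/3}\log n\big).$$
Together with (10), this gives $T^6S^4=\Omega(n^5/\log^3n)$, which is the stated tradeoff. The two consequences follow because $CM$ is at least $T$ and at most $T$ times the maximum memory. ∎

**Memory that is bounded only between blocks.** Theorem 4.3 needs small memory at only one time in each segment.

*Proof of Theorem 1.2.* Here $S^{(m)}$ is polylogarithmic. Set $B=\lceil n/m^2\rceil$. Then $n/(Bm)\le m$, $B\le2m$ and $Bm\le2n^{2/3}$. Appending idle layers ensures $Bm\le T$ and increases $T$ by at most a constant factor. Theorem 4.3 and (10) give $n^2=\tilde O(T^2m)$.

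For the upper bound, divide the positions into groups of size $r=\Theta((m/\log n)^{3/2})$. Within one block we can run Ambainis's algorithm [Amb07] coherently on the union of two groups, with error $n^{-10}$. In the same block we apply a phase according to the answer, uncompute, and discard the workspace. Grover search over pairs of groups uses $O(n/r)$ such blocks and passes $O(\log n)$ qubits between them. The total is $\tilde O(n/\sqrt m)$ queries. ∎

Taking $m=n^{1/3}$ shows that the exponent $5/6$ is optimal for any argument that uses the memory bound only once every $n^{1/3}$ queries.

## Appendix A. Proof of Lemma 2.3

As in [DDL+26], we bound the higher derivatives of a noisy circuit and then apply Markov's polynomial inequality.

If $q>m$, Lemma 2.1(b) suffices, so assume that $q\le m$. We may also assume that $W$ is isometric. To arrange this, replace each contraction $M$ by $v\mapsto Mv\oplus\sqrt{I-M^*M}\,v$, and let later operations act trivially on the new summand. The original circuit is a fixed projection of the new one, so the quantity to be bounded can only increase.

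**Higher differences.** Let $y_1,\dots,y_r$ be independent and uniform, and write $\Delta_i^{y}$ to display the value used. Define
$$\partial_r=\sum_{i_1,\dots,i_r\text{ distinct}}\Delta_{i_1}^{y_1}\cdots\Delta_{i_r}^{y_r}.$$
We claim that every $m$-query state $f$ satisfies $\|\partial_rf\|\le(8m)^r$. The left side vanishes for $r>m$, so consider $r\le m$.

Let $\partial_{r,j}$ be the same sum restricted to tuples that avoid $j$. Then
$$\partial_r=\partial_{r,j}+\sum_{a=1}^r\Delta_j^{y_a}\partial_{r-1,j},$$
where $\partial_{r-1,j}$ in the $a$-th term omits $y_a$. For any $f$, put $c_r=\|\partial_rf\|$ and $d_r^2=\sum_j\|P_j\partial_{r,j}f\|^2$. The identity gives $d_r\le c_r+2rd_{r-1}$. For a query $O$ it also gives
$$P_j\big(\partial_r(Of)-O\partial_rf\big)=\sum_{a=1}^r(\Delta_j^{y_a}O)\,\big(P_j\partial_{r-1,j}f\big)\big|_{x_j=y_a}.$$
Hence $\|\partial_r(Of)\|\le c_r+2rd_{r-1}$.

Suppose that $c_r\le u^r$ for all $0\le r\le m$, where $u\ge4m$. Induction on $r$ gives $d_r\le2u^r$, and so $\|\partial_r(Of)\|\le(u+4)^r$. Fixed contractions do not increase $c_r$. Starting from $u=4m$ proves the claim.

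Apply the claim to each column of $W$. In the Frobenius norm,
$$\mathbb E_x\sum_{r\ge1}2^{-r}(8m)^{-2r}\,\mathbb E_{y_1,\dots,y_r}\|\partial_rW\|_F^2\le2^q.$$
Therefore, except with probability $e^{-2q}$ over $x$,
$$\big(\mathbb E_{y_1,\dots,y_r}\|\partial_rW\|_F^2\big)^{1/2}\le e^{2q}(12m)^r\quad\text{for all }r\ge1.\tag{11}$$

**The first derivative.** Fix $x$ satisfying (11). Let $\nu\ge0$ be a function on $[N]$ with $\mathbb E_y\nu(y)=1$, and put $\tau=12m\|\nu\|$. Let $G(p)$ be the average of $W$ when each coordinate is independently resampled from the density $\nu$ with probability $p$.

The matrix polynomial $G$ has operator norm at most $1$ on $[0,1]$. Its coefficient of $p^r$ is $\frac1{r!}\mathbb E[\nu(y_1)\cdots\nu(y_r)\,\partial_rW]$. By (11) and Cauchy–Schwarz, this has norm at most $e^{2q}\tau^r/r!$.

On $[0,q/\tau]\subseteq[0,1]$, the terms of degree greater than $8q$ have total norm at most $e^{2q}\sum_{r>8q}(e/8)^r\le1$. The remaining terms therefore sum to a polynomial of norm at most $2$ there.

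Markov's inequality states that a real polynomial of degree $d$, bounded by $M$ in absolute value on $[0,p_0]$, has derivative at most $2d^2M/p_0$ in absolute value there. Applying it to real parts of matrix elements gives $\|G'(0)\|_{\rm op}\le256q\tau$.

Since $W$ is an isometry on every input, each unit vector $v$ satisfies
$$\mathbb E_y\Big[\nu(y)\sum_i|(\Delta_iW)v|^2\Big]=-2\operatorname{Re}\langle Wv,G'(0)v\rangle\le6144\,qm\,\|\nu\|.$$
If $\sum_i|(\Delta_iW)v|^2$ is identically zero in $y$, there is nothing to prove. Otherwise, taking $\nu$ proportional to it proves the lemma with $c=6144$. ∎
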